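# A short computation of the Frobenius trace in the exotic nilCoxeter algebra of G(m,m,3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Juteau and Young determined which products of $3m$ affine Demazure operators are Frobenius traces for $G(m,m,3)$, and computed the scalars involved. Their proof rests on a companion paper of about sixty pages. We give a short, self-contained proof, including the exact scalars. We evaluate each product on a Rogers–Szegő polynomial instead of a monomial, and the answer appears directly as a product.

## 1. The theorem

Fix $m\ge2$, $n\ge3$ and a primitive $mn$-th root of unity $z$. Put $t=z^n$. On $R=\mathbb C[x_i: i\in\mathbb Z/n]$, let $s_i$ be the automorphism that sends $x_i\mapsto zx_{i+1}$ and $x_{i+1}\mapsto z^{-1}x_i$ and fixes the other variables. The $s_i$ generate the group $W=G(m,m,n)$. The operators
$$\partial_i f=\frac{f-s_if}{x_i-zx_{i+1}}$$
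generate the *exotic nilCoxeter algebra*. Define
$$\Delta=\prod_{1\le i<j\le n}\ \prod_{l=1}^m(x_i-z^{j-i+ln}x_j),\qquad J(f)=\frac1{m^{n-1}\Delta}\sum_{w\in W}\det(w)\,w(f),$$
and let $P=x_1^{(n-1)m}x_2^{(n-2)m}\cdots x_{n-1}^m$. A *Frobenius trace* is an $R^W$-linear map $\phi:R\to R^W$ such that $R$ has a pair of dual $R^W$-bases for the pairing $\phi(fg)$.

For $n=3$ and $a,b\ge0$, let $\mathbf w(a,b,i)$ be the word of length $a+b+1$ in $\mathbb Z/3$ that takes $a$ steps $+1$, then $b$ steps $-1$, and ends in $i$. Let $\partial_{(a,b,i)}$ be the corresponding product. For example, $\partial_{(2,3,3)}=\partial_1\partial_2\partial_3\partial_2\partial_1\partial_3$.

We write $(u)_k=(1-u)(1-u^2)\cdots(1-u^k)$, and $\binom rk_u$ for the Gaussian polynomial $(u)_r/\big((u)_k(u)_{r-k}\big)$.

**Theorem** (Elias–Juteau–Young [1, 2]).

**(A)** *For every $n$, the map $J$ is a Frobenius trace and $J(P)=1$.*

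**(B)** *Let $n=3$ and $a+b+1=3m$. Then $\partial_{(a,b,i)}=\Xi(a,b)\,J$ for a scalar $\Xi(a,b)$ independent of $i$. This scalar vanishes if $a=0$ or $b=0$. Otherwise write*
$$a=2\alpha+1+\delta,\qquad b=2\beta+1+\varepsilon,\qquad \delta,\varepsilon\in\{0,1\},\qquad c=\alpha+\beta+1-m.$$
*Then $0\le c<m$ and*
$$\Xi(a,b)=(-1)^\delta z^E\,m\,\frac{(t^{-1})_\alpha\,(t^{-1})_\beta}{(t^{-1})_c},\tag{1}$$
*where $E=\alpha(\alpha+4+\delta)+\beta(\beta+4+\varepsilon)-3c(c+1+\delta)+3\varepsilon+4-m$.*

**(C)** *In the situation of (B), $\partial_{(a,b,i)}$ is a Frobenius trace if $a,b\le2m$, and is zero otherwise. The same holds for every reduced expression of the same element of the affine Weyl group. For $a,b\le 2m$,*
$$\Xi(a,b)=(-1)^\delta z^E\,m^2\binom{m-1-c}{\beta-c}_t.\tag{2}$$

Appendix I checks that (2) equals the four-case formula of [1, §5.3].

### Previous proofs

The only proof of (B) and (C) that I know of is in [1, 2]. It starts from a formula, found by computer, for the value of every $\partial_{(a,b,i)}$ on every monomial of degree $a+b+1$, with $z$ generic. That formula involves sums of products of quantum binomial coefficients, and has twelve main cases as well as edge cases. It is proved by recursion and then simplified at a root of unity. Many checks of the unit factors are omitted from [2] for reasons of length, and computer verification is supplied.

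Part (A) is proved in [1, §3] by constructing monomial bases and analysing their pairing matrix.

### What is new

The contribution of this paper is the proof of (B) and (C) in §§3–4. We group the letters of the word in pairs, so that each pair acts on symmetric polynomials as one of two difference operators. Since $\partial_{(a,b,i)}$ is a multiple of $J$, we may test it on any polynomial of degree $3m$ not killed by $J$. We choose one on which these difference operators act simply.

This needs no formula for generic $z$, no evaluation of a sum of quantum binomial coefficients, and no roundabout relation. One computation covers all parities and gives the exact unit. We also obtain the word-reversal anti-involution conjectured at the end of [1].

No result of [1] or [2] is assumed, but several ideas are borrowed.

- The coordinates $v_k$, the rotation $\sigma$, and the idea of discarding multiples of $x_1x_2x_3$ come from [1].
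- The proof of (A) is the classical determinant argument for complete intersections, due to Tate [5] and Scheja–Storch [6].
- The difference operators are of the kind studied by Kirillov–Noumi [4] and Di Francesco–Kedem [3], and (9) below is a two-variable lowering formula for $q$-Whittaker polynomials. We prove everything we need about them.

The remaining principal result of [1] is the roundabout relation. We do not use it, but Appendix II includes a proof for completeness.

## 2. The trace J

Put $v_k=z^kx_k$ for all $k\in\mathbb Z$. Then $v_{k+n}=tv_k$, the reflection $s_k$ exchanges $v_k$ and $v_{k+1}$, and
$$\partial_k=z^kd_k,\qquad d_k=\frac{1}{v_k-v_{k+1}}(1-s_k).$$
So $d_1,\dots,d_{n-1}$ are the ordinary divided differences in $v_1,\dots,v_n$. In these coordinates $W=S_n\ltimes T$, where $T$ consists of the $m^{n-1}$ maps $v_i\mapsto t^{k_i}v_i$ of determinant $1$. With $\kappa=\prod_{i<j}z^{-mi}$ we have
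$$\Delta=\kappa\prod_{i<j}(v_i^m-v_j^m),\qquad P=\kappa\prod_i v_i^{(n-i)m}.$$

An antisymmetric polynomial vanishes on every reflecting hyperplane $v_i=t^lv_j$, so it is divisible by $\Delta$. Since $\Delta$ is itself antisymmetric, $J$ maps $R$ to $R^W$. Summing over $T$ first shows:
$$J\text{ kills a monomial unless its $n$ exponents are congruent mod }m.\tag{3}$$
The same summation and Vandermonde's determinant give $J(P)=1$.

**Proof of (A).** Consider the invariants $I_0=v_1\cdots v_n$ and $I_i=\frac1{im}\sum_jv_j^{im}$ for $1\le i<n$. Using a second set of variables $v'$, write
$$I_i(v)-I_i(v')=\sum_jK_{ij}(v,v')\,(v_j-v_j')$$
with each $K_{ij}$ homogeneous of degree $\deg I_i-1$. Put $K=\det(K_{ij})$.

For $1\ne w\in W$, the matrix $(K_{ij}(v,wv))$ kills the nonzero vector $v-wv$, so $K(v,wv)=0$. On the other hand,
$$K(v,v)=\det(\partial I_i/\partial v_j)=\det(v_j^{im})$$
is a nonzero scalar multiple of $\Delta$. Rescale $K$ so that $K(v,v)=m^{n-1}\Delta$. Write $K=\sum_k\lambda_k(v)\mu_k(v')$, with homogeneous factors whose degrees add up to $\deg\Delta$. Then
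$$\sum_k\lambda_kJ(\mu_kf)=\frac1{m^{n-1}\Delta}\sum_w\det(w)K(v,wv)\,w(f)=f.\tag{4}$$

Thus $R$ is finitely generated and projective over $R^W$. Being graded, it is free. By (4), the map $R\to\operatorname{Hom}_{R^W}(R,R^W)$ given by $g\mapsto J(g\,\cdot)$ is injective, and any $\phi$ is the image of $\sum_k\phi(\lambda_k)\mu_k$. So the pairing is perfect. ∎

We record two consequences.

**Uniqueness.** Let $\phi:R\to R$ be $R^W$-linear of degree $-\deg\Delta$, and apply $\phi$ to (4). Only terms with $\deg\lambda_k=\deg\Delta$ survive. In these terms $\phi(\lambda_k)$ and $\mu_k$ are constants. So $\phi$ is a scalar multiple of $J$, namely $\phi=\phi(P)J$.

**Reversal.** The polynomial $\partial_i(f)\,g-f\,\partial_i(g)=\partial_i(f\cdot s_ig)$ is $s_i$-invariant, so $J$ kills it. Hence each $\partial_i$ is self-adjoint for the pairing $J(fg)$. Taking adjoints is therefore a linear anti-involution of the exotic nilCoxeter algebra that reverses words, as conjectured in [1, §6.3].

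## 3. Two operators in two variables

Let $\Lambda$ be the ring of symmetric polynomials in $X,Y$, and put $e=XY$. For $u\in\{t,t^{-1}\}$ and $F\in\Lambda$, define
$$L_uF=\frac{X\,F(X,uY)-Y\,F(uX,Y)}{X-Y},\qquad M_uF=\frac{F-L_uF}{e}.$$
The polynomial $L_uF$ is symmetric and agrees with $F$ at $Y=0$. So $M_u$ maps $\Lambda$ to $\Lambda$ and lowers degrees by $2$. From $L_u(eF)=u\,eL_uF$ we get
$$M_u(e^kF)=(1-u^k)\,e^{k-1}F+u^ke^kM_uF.\tag{5}$$
The case $k=1$ gives, by induction on $j$,
$$M_u^j(eF)=(1-u^j)\,M_u^{j-1}F+u^je\,M_u^jF.\tag{6}$$

The *Rogers–Szegő polynomials* are $H_r=\sum_{k=0}^r\binom rk_tX^kY^{r-k}$.

**Lemma.** *We have*
$$M_tH_r=0\qquad(r\ge0),\tag{7}$$
$$M_{1/t}H_r=t^{-r}(1-t^r)(1-t^{r-1})\,H_{r-2}\qquad(r\ge2).\tag{8}$$

*Proof.* Both are identities of Laurent polynomials in $t$, so we may treat $t$ as an indeterminate. The series $\mathcal E(X)=\sum_kX^k/(t)_k$ satisfies $\mathcal E(tX)=(1-X)\mathcal E(X)$. Put
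$$G=\mathcal E(X)\mathcal E(Y)=\sum_r\frac{H_r}{(t)_r},\qquad G'=G(tX,tY)=(1-X)(1-Y)\,G.$$
Then
$$L_tG=\frac{X(1-Y)-Y(1-X)}{X-Y}\,G=G,$$
$$L_{1/t}G'=\frac{X(1-X)-Y(1-Y)}{X-Y}\,G=(1-X-Y)\,G.$$
So $M_tG=0$ and $M_{1/t}G'=G$. Now compare homogeneous components. ∎

By (5) and (7),
$$M_t(e^kH_r)=(1-t^k)\,e^{k-1}H_r.\tag{9}$$
The polynomials $e^kH_r$ have leading monomials $X^{k+r}Y^k$, so they form a basis of $\Lambda$. Since $t^m=1$, it follows from (9) that
$$M_t^m=0.\tag{10}$$

## 4. Proof of (B) and (C)

Now $n=3$, $t=z^3$ and $a+b+1=3m$. We have $P=z^{-m}v_1^{2m}v_2^m$, so $J(v_1^{2m}v_2^m)=z^m$. By uniqueness, $\partial_{(a,b,i)}=\partial_{(a,b,i)}(P)\,J$.

Let $\sigma$ be the automorphism $x_i\mapsto x_{i+1}$, so that $\sigma\partial_i=\partial_{i+1}\sigma$. Since $\sigma P=s_1s_2P$, we have $J(\sigma P)=1$. The equality $\partial_{(a,b,i+1)}(\sigma P)=\partial_{(a,b,i)}(P)$ then shows that the scalar $\Xi(a,b)$ does not depend on $i$. The operator $J$ is self-adjoint, so reversal gives $\Xi(a,b)=\Xi(b,a)$.

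In Steps 1–4 we assume $a,b\ge1$. The condition $a+b+1=3m$ then says
$$r:=m-1-\varepsilon=2c+\delta.$$
In particular $-1\le2c\le m-1$, so $0\le c<m$.

### Step 1. Group the letters in pairs

Put
$$U=\partial_1\partial_2\sigma^{-1},\qquad V=\partial_2\partial_1\sigma,$$
and let $D$ be the usual top divided difference for $S_3$:
$$D=d_1d_2d_1=d_2d_1d_2=\frac{1}{(v_1-v_2)(v_1-v_3)(v_2-v_3)}\sum_{w\in S_3}\det(w)\,w.$$
Moving every $\sigma^{\pm1}$ to the left gives
$$\partial_0^\delta\,U^\alpha\,\partial_1\,V^\beta\,\partial_2\partial_1\,\partial_0^\varepsilon=\sigma^{\beta-\alpha}\,\partial_{(a,b,1-\varepsilon)}.$$
Indeed, a junction $\partial_2\sigma^{-1}\partial_1=\sigma^{-1}\partial_0\partial_1$ is a step $+1$, and a junction $\partial_1\sigma\partial_2=\sigma\partial_3\partial_2$ is a step $-1$.

Next, $\partial_1V=z^4D\sigma$ and $V\partial_1=z^5D\sigma$, so $\partial_1V=z^{-1}V\partial_1$. Move the middle $\partial_1$ to the right past $V^\beta$. Since $\sigma$ fixes constants, every $f$ of degree $3m$ satisfies
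$$\Xi(a,b)\,J(f)=z^{4-\beta}\,\partial_0^\delta\,U^\alpha V^\beta D\,\partial_0^\varepsilon f.\tag{11}$$

### Step 2. Pass to two variables

Let $S$ be the ring of symmetric polynomials in $v_1,v_2,v_3$. For $F\in S$ put $\overline F=F(X,Y,0)\in\Lambda$. The kernel of $F\mapsto\overline F$ is $v_1v_2v_3S$.

Let $T_i$ be the substitution $v_i\mapsto tv_i$. If $F\in S$ has degree $\ell$, then
$$\sigma F=z^{-\ell}F(v_2,v_3,v_4)=z^{-\ell}T_1F,\qquad \sigma^{-1}F=z^{\ell}F(v_0,v_1,v_2)=z^{\ell}T_3^{-1}F.$$
Expanding the two divided differences gives
$$VF=z^{3-\ell}\sum_{i=1}^3\frac{T_iF}{\prod_{j\ne i}(v_i-v_j)},\qquad UF=z^{3+\ell}\sum_{i=1}^3\frac{T_i^{-1}F}{\prod_{j\ne i}(v_i-v_j)}.$$
So $U$ and $V$ preserve $S$. Setting $v_3=0$ yields
$$\overline{VF}=z^{3-\ell}M_t\overline F,\qquad \overline{UF}=z^{3+\ell}M_{1/t}\overline F.\tag{12}$$

### Step 3. Choose the test polynomial

We construct $f$ of degree $3m$ such that
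$$\overline{D\partial_0^\varepsilon f}=e^{m-1}H_r,\qquad J(f)=z^m(t-1)^{-\varepsilon}.\tag{13}$$
Start from
$$g=v_1(v_1v_2)^mH_r(v_1,v_2)=\sum_{k=m+1}^{2m-\varepsilon}g_k\,v_1^kv_2^{3m-\varepsilon-k},\qquad g_{2m-\varepsilon}=1.$$
Because $v_1v_2$ divides $g$, only the terms $w=1$ and $w=s_1$ of $Dg$ survive at $v_3=0$. Hence $\overline{Dg}=e^{m-1}H_r$. If $\varepsilon=0$, take $f=g$.

Suppose $\varepsilon=1$. For $k,l\ge1$ we have, modulo $v_1v_2v_3$,
$$\partial_0(v_1^{k+1}v_2^l)\equiv-(v_1^k+v_0^k)\,v_2^l=-v_1^kv_2^l-t^{-k}v_3^kv_2^l.$$
Since $D(v_3^kv_2^l)=-D(v_1^kv_2^l)$, this gives $D\partial_0(v_1^{k+1}v_2^l)\equiv(t^{-k}-1)\,D(v_1^kv_2^l)$. So we take
$$f=\sum_{k=m+1}^{2m-1}\frac{g_k}{t^{-k}-1}\,v_1^{k+1}v_2^{3m-1-k}.$$
The denominators are nonzero because $m<k<2m$.

In both cases, (3) shows that $J$ kills every monomial of $f$ except $v_1^{2m}v_2^m$. Its coefficient is $(t-1)^{-\varepsilon}$. This proves (13).

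### Step 4. Evaluate

If $\beta\ge m$, then (10)–(13) give $\Xi(a,b)=0$. This agrees with (1), because $(t^{-1})_\beta=0$.

Let $\beta<m$, and note that $m-1-\beta=\alpha-c$. Apply in turn (9), then (6) modulo $e$, and then (8):
$$\begin{aligned}
M_{1/t}^\alpha M_t^\beta\,(e^{m-1}H_r)&=(t^{-1})_\beta\;M_{1/t}^\alpha(e^{\alpha-c}H_r)\\
&\equiv(t^{-1})_\beta\,\frac{(t^{-1})_\alpha}{(t^{-1})_c}\;M_{1/t}^cH_r\pmod e\\
&=\frac{(t^{-1})_\alpha(t^{-1})_\beta}{(t^{-1})_c}\;t^{-c(c+1+\delta)}\,(t)_r\left(\frac{X+Y}{1-t}\right)^{\delta}.
\end{aligned}$$
The congruence is an equality, because both sides have degree $\delta<2$.

In degree $\delta$ the map $F\mapsto\overline F$ is injective, and $X+Y$ lifts to $v_1+v_2+v_3$. Since $\partial_0(v_1+v_2+v_3)=t-1$, the operator $\partial_0^\delta$ turns the last factor into $(-1)^\delta$.

It remains to collect the powers of $z$ from (12).

- The factors $V$ act in degrees $3m-3-\varepsilon-2j$ for $0\le j<\beta$. They contribute $z^{\beta(\beta+5+\varepsilon)}$.
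- The factors $U$ act in degrees $\delta+2j$ for $1\le j\le\alpha$. They contribute $z^{\alpha(\alpha+4+\delta)}$.

Thus (11) and (13) give
$$\Xi(a,b)=(-1)^\delta z^{E-3\varepsilon}\,(t-1)^\varepsilon(t)_{m-1-\varepsilon}\,\frac{(t^{-1})_\alpha(t^{-1})_\beta}{(t^{-1})_c}.$$
Finally, $(t-1)^\varepsilon(t)_{m-1-\varepsilon}=t^\varepsilon(t)_{m-1}=z^{3\varepsilon}m$, because $t$ is a primitive $m$-th root of unity. This proves (1).

### Step 5. The cases a = 0 and b = 0

By symmetry we may take $a=0$ and $i=1$. The word has length $3m\ge2m+2$. Its last $2m+2$ letters give the operator $\sigma^{-m}V^m\partial_2\partial_1$.

Put $h=\partial_2\partial_1P$. Then $G=d_1h=z^3DP$ lies in $S$. So does $F=h-v_1G$, since it is killed by $d_1$ and $d_2$. For every $Q\in S$ we have $d_2\sigma Q=0$, and hence
$$V(v_1Q)=z^2d_2d_1(v_2\,\sigma Q)=z^2d_2(v_1d_1\sigma Q-\sigma Q)=z^{-1}v_1VQ.$$
Therefore $V^mh=V^mF+z^{-m}v_1V^mG$. By (10) and (12), this is divisible by $v_1v_2v_3$. That divisibility is preserved by $\sigma$ and by every $\partial_i$. So the constant $\partial_{(0,3m-1,1)}(P)$ is zero. This completes the proof of (B).

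### Step 6. The classification

We have $(t^{-1})_\alpha\neq0$ exactly when $\alpha<m$, that is, when $a\le2m$. The same holds for $\beta$ and $b$. If one of $a,b$ is zero, the other is $3m-1>2m$. So $\Xi(a,b)\ne0$ exactly when $a,b\le2m$, and then $\partial_{(a,b,i)}$ is a Frobenius trace by (A).

Formula (2) follows from (1) by applying
$$(t^{-1})_k\,(t)_{m-1-k}=(t)_{m-1}=m$$
with $k=\alpha,\beta,c$.

By Matsumoto's theorem, any two reduced expressions of one element of a Coxeter group are related by braid moves. Here a braid move only multiplies the operator by $z^{\pm1}$, since $\partial_{j+1}\partial_j\partial_{j+1}=z\,\partial_j\partial_{j+1}\partial_j$. This proves (C). ∎

**Remark.** The theorem evaluates every word of length $3m$. Repeatedly replace consecutive letters $(j+1,j,j+1)$ by $(j,j+1,j)$. If two adjacent letters ever coincide, the operator is zero. Otherwise each move increases the sequence of steps $\pm1$ lexicographically, so the process ends at some $\mathbf w(a,b,i)$.

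## Appendix I. Agreement with the formula in [1]

This appendix only translates notation. Choose $p$ with $p^2=z$ and $p^{3m}=-1$, and put $q=p^{-3}$ and $d=\lfloor m/2\rfloor$. The integer called "bot" in [1] is our $c$. For $c\le\beta\le m-1$, that is for $a,b\le2m$, the formula of [1, §5.3] is
$$\Xi=\eta\,p^{\psi}\,m^2{m-1-c\brack\beta-c}_q.$$
Here the bracket is the balanced quantum binomial coefficient, and $\eta,\psi$ are listed in the table below.

Since $\binom Nk_t=p^{3k(N-k)}{N\brack k}_q$, formula (2) has the same shape, with $\eta p^\psi$ replaced by $(-1)^\delta p^\chi$, where
$$\chi=2E+3(\beta-c)(m-1-\beta).$$
Substituting $\alpha=m-1+c-\beta$ gives the last column.

| $m$ | $(\delta,\varepsilon)$ | $c$ | $\eta$ | $\psi$ | $(\chi-\psi)/(3m)$ |
|---|---|---|---|---|---|
| $2d$ | $(1,0)$ | $d-1$ | $(-1)^d$ | $\beta^2-3\beta d-7d-1$ | $d+3$ |
| $2d$ | $(0,1)$ | $d-1$ | $(-1)^{d+1}$ | $\beta^2+4\beta-3\beta d-7d+3$ | $d+3$ |
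| $2d+1$ | $(1,1)$ | $d-1$ | $(-1)^{\beta+d+1}$ | $\beta^2-2\beta-9\beta d-7d-2$ | $\beta+d+4$ |
| $2d+1$ | $(0,0)$ | $d$ | $(-1)^{\beta+d+1}$ | $\beta^2-3\beta-9\beta d-7d-3$ | $\beta+d+3$ |

As $p^{3m}=-1$, we have $(-1)^\delta p^\chi=\eta p^\psi$ in every row.

## Appendix II. The roundabout relations

The following argument is that of [1, §§4.3–4.4], shortened by using the coordinates $v_k$.

**Proposition.** *For every $n\ge3$, with $\ell=m(n-1)$,*
$$\sum_{i\in\mathbb Z/n}z^{mi}\,\partial_i\partial_{i+1}\cdots\partial_{i+\ell-1}=0=\sum_{i\in\mathbb Z/n}z^{mi}\,\partial_i\partial_{i-1}\cdots\partial_{i-\ell+1}.$$

*Proof.* Put
$$A_k=t^kd_kd_{k+1}\cdots d_{k+n-2}=z^{k-\binom{n-1}2}\partial_k\cdots\partial_{k+n-2},\qquad\Theta_j=A_{j-n+1}+\dots+A_j.$$
Since $d_{k+n}=t^{-1}d_k$, we have $A_{k+n}=tA_k$. For $2\le k\le n$, let $B_k$ be the product $d_1\cdots d_{n-1}$ with $d_{k-1}$ omitted. The operator identities $d_iv_i=v_{i+1}d_i+1$ and $d_iv_{i+1}=v_id_i-1$ give
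$$A_kv_n=v_{n+1}A_k+t^2B_k\quad(2\le k\le n),\qquad A_{n+1}v_n=v_{n+1}A_1-t^2\sum_{k=2}^nB_k.$$
Adding these and shifting indices, we get $\Theta_{j+1}v_j=v_{j+1}\Theta_j$ for all $j$.

For $3\le k\le n+1$, the product $A_kA_1$ contains the factor $(d_1\cdots d_{k-2})^2$. This factor vanishes because its word is not reduced in $S_n$. Shifting indices, $A_kA_l=0$ unless $k\equiv l+1\pmod n$. Hence
$$Z:=\Theta_{j+m}\cdots\Theta_{j+1}=\sum_{k=j-n+2}^{j+1}A_{k+m-1}\cdots A_{k+1}A_k.$$
As $t^m=1$, the summand depends only on $k$ modulo $n$, so $Z$ is independent of $j$. Therefore $Zv_j=v_{j+m}Z$ for every $j$. Since $Z(1)=0$, we conclude that $Z=0$. Up to a unit this is the first relation, and the second follows by reversal. ∎
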